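\documentclass{amsart}
\usepackage{amsmath,amssymb}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\cat}{\operatorname{cat}}
\newcommand{\Cat}{\operatorname{Cat}}
\newcommand{\wcat}{w\!\operatorname{cat}}

\begin{document}

\title[Rotation angles and L-S cat of $Spin(7)$]
{On rotation angles and the Lusternik-Schnirelmann category of $Spin(7)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  We cover $Spin(7) \setminus \{\pm 1\}$ by five explicit open sets,
  each contractible in this space.
  This gives a short proof of the theorem of Iwase, Mimura and
  Nishimoto that the weak, ordinary and strong L-S categories of
  $Spin(7)$ are equal to $5$.
\end{abstract}

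\maketitle

\section{Introduction}

All spaces below are homotopy equivalent to CW-complexes.
A subset of $X$ is called contractible in $X$ when its inclusion is
null-homotopic.
We write $\cat X \leq n$ if $n+1$ such open subsets suffice to cover
$X$; this defines the Lusternik-Schnirelmann (L-S) category.

Two related invariants bound it from either side.
We write $\wcat X \leq n$ if the reduced diagonal $X \to \wedge^{n+1}X$
is null-homotopic, and $\Cat X \leq n$ if some space of the homotopy
type of $X$ is a union of $n+1$ open subsets, each contractible in
itself.
These are the weak and the strong L-S category, and they satisfy
\begin{equation}
  \label{eq:ineq}
  \wcat X \leq \cat X \leq \Cat X.
\end{equation}
Ganea \cite{ganea} identified $\Cat X$ with the cone-length of $X$.

Among Lie groups, Singhof \cite{singhof} obtained $\cat(SU(n)) = n-1$
from an open cover defined by eigenvalues, and Schweitzer \cite{sch}
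obtained $\cat(Sp(2)) = 3$.
These results account for $Spin(3)$, $Spin(5)$ and $Spin(6)$.
The next spinor groups were settled by Iwase, Mimura and Nishimoto
\cite{imn}, whose theorem we prove again here.

\begin{thm}
  \label{thm:main}
  The invariants $\wcat$, $\cat$ and $\Cat$ all take the value $5$ on
  $Spin(7)$.
\end{thm}

\begin{cor}
  \label{cor:spin8}
  All three invariants take the value $6$ on $Spin(8)$.
\end{cor}

The lower bound is given by a cup product, so the problem is to show
that $\Cat(Spin(7)) \leq 5$.
In \cite{imn} this is done by constructing sixteen explicit cells and
grouping them into five cones, with the help of a cone-decomposition
of $SU(4)$ found by a Serre spectral sequence and Steenrod operations.
The later papers \cite{imn2} and \cite{ik} take that construction as
their input.
For other methods of constructing cone-decompositions, see Kadzisa
\cite{kadzisa} and Kadzisa and Mimura \cite{km}.

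The work closest to our argument is that of Hunziker and Sepanski
\cite{hs}.
They cover a simply connected compact simple Lie group by open sets
which deform onto the conjugacy classes at the vertices of the
fundamental alcove.
For $Spin(2n+1)$ they identify these classes as $\{1\}$, $\{-1\}$ and
certain oriented Grassmannians, and they leave open how many sets
contractible in the group are needed to cover the Grassmannians.
We answer this for $Spin(7)$, and the answer is the new ingredient of
our proof.
The oriented $2$-planes and the oriented $6$-planes in $\mathbb R^7$
form subsets contractible in $Spin(7)$, and on each of three open sets
an oriented $4$-plane is a continuous product of two such elements.
The rest consists of an elementary variant of the deformation in
\cite{hs}, and of the device of attaching cones used by Takens
\cite{takens} to compare $\Cat$ with $\cat$.
We prove both in the form we need.
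Apart from textbook material, the proof of Theorem \ref{thm:main}
quotes only the mod $2$ cohomology ring of $Spin(7)$.

Section 2 treats the three Grassmannians.
Section 3 deduces from them a cover of $Spin(7) \setminus \{\pm 1\}$
by five open sets, and Section 4 derives the theorem from this cover.

\section{The oriented Grassmannians in $Spin(7)$}

We realize $G = Spin(7)$ in the Clifford algebra of $\mathbb R^7$, in
which $v^2 = -|v|^2$ for $v \in \mathbb R^7$.
Let $e_1, \dots, e_7$ be the standard basis, and let
$\rho : G \to SO(7)$ be the double covering $\rho(g)v = gvg^{-1}$.

For a subspace $E \subset \mathbb R^7$ of dimension $2k$, let
$r_E \in SO(7)$ be the involution which is $-1$ on $E$ and $+1$ on
$E^\perp$.
Its two preimages in $G$ are $\pm u_1 \cdots u_{2k}$, where
$u_1, \dots, u_{2k}$ is an orthonormal basis of $E$.
For $k = 1, 2, 3$ we put
\begin{equation*}
  M_k = \{ x \in G \; | \; \rho(x) = r_E \text{ for some $E$ of
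  dimension } 2k \},
\end{equation*}
and we denote by $E(x)$ the subspace belonging to $x \in M_k$.
Thus $M_k$ is the Grassmannian of oriented $2k$-planes in
$\mathbb R^7$, a manifold of dimension $2k(7-2k) \leq 12$.

Put $\omega = e_1 \cdots e_7$.
If $u$ is a unit vector and $u_1, \dots, u_6$ is an orthonormal basis
of $u^\perp$, then $\omega u = \pm u_1 \cdots u_6$.
Hence $u \mapsto \omega u$ is a homeomorphism $S^6 \to M_3$, and
$E(\omega u) = u^\perp$.

\begin{lem}
  \label{lem:m13}
  $M_1$ and $M_3$ are contractible in $G$.
\end{lem}
\begin{proof}
  For $x = u_1u_2 \in M_1$, the element
  \begin{equation*}
    \cos t + x \sin t = u_1(-u_1 \cos t + u_2 \sin t)
  \end{equation*}
  is a product of two unit vectors, so it lies in $G$.
  Letting $t$ run from $\pi/2$ to $0$, we contract $M_1$ to $1$.

  For $u \in S^6$, put $J_uv = u \times v$, the cross product on
  $\mathbb R^7$ given by the Cayley numbers.
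  The operator $J_u$ is skew-symmetric, $J_uu = 0$, and $J_u^2 = -1$
  on $u^\perp$.
  Therefore $\exp(tJ_u)$, $0 \leq t \leq \pi$, is a homotopy of maps
  $S^6 \to SO(7)$ from the constant map to $u \mapsto r_{u^\perp}$.
  Lift it to $G$, starting from the constant map $1$.
  As $S^6$ is connected, the lift ends at $u \mapsto \omega u$ or at
  $u \mapsto -\omega u$.
  Both are homeomorphisms onto $M_3$, so $M_3$ is contractible in $G$.
\end{proof}

\begin{prop}
  \label{prop:m2}
  $M_2$ is the union of three relatively open subsets $N_1$, $N_2$,
  $N_3$, each contractible in $G$.
\end{prop}
\begin{proof}
  Define
  \begin{align*}
    N_i &= \{ x \in M_2 \; | \; e_i \notin E(x) \} \qquad (i = 1, 2), \\
    N_3 &= \{ x \in M_2 \; | \; \text{the projections of $e_1, e_2$ to
    $E(x)$ are linearly independent} \},
  \end{align*}
  all projections being orthogonal.
  These sets are open in $M_2$.
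  They cover it, because $x \notin N_1 \cup N_2$ means that
  $e_1, e_2 \in E(x)$.

  For $x \in N_i$ with $i = 1, 2$, let $u$ be the normalized projection
  of $e_i$ to $E(x)^\perp$, and put $y(x) = \omega u \in M_3$.
  Then $E(y(x)) = u^\perp$ contains $E(x)$.

  For $x \in N_3$, let $v_1, v_2$ be obtained from the projections of
  $e_1, e_2$ to $E(x)$ by the Gram-Schmidt process, and put
  $y(x) = v_1v_2 \in M_1$.
  Then $E(y(x))$ is contained in $E(x)$.

  In each case $y$ is continuous, and one of $E(x)$, $E(y(x))$ is a
  subspace of codimension $2$ in the other.
  If $F$ is the orthogonal complement of the smaller space in the
  larger, then $z(x) = y(x)^{-1}x$ satisfies $\rho(z(x)) = r_F$, so
  that $z(x) \in M_1$.
  By Lemma \ref{lem:m13}, the maps $y, z : N_i \to G$ are
  null-homotopic.
  Hence so is their pointwise product, which is the inclusion of $N_i$.
\end{proof}

\section{The open cover of $Spin(7) \setminus \{\pm 1\}$}

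Put $A = G \setminus \{\pm 1\}$; this is a connected manifold of
dimension $21$ containing $M_1$, $M_2$ and $M_3$.
For $g \in G$, the matrix $T = \rho(g)$ rotates three mutually
orthogonal planes through angles
\begin{equation*}
  \pi \geq \theta_1 \geq \theta_2 \geq \theta_3 \geq 0
\end{equation*}
and fixes the line orthogonal to them.
We set $\theta_4 = 0$.
The eigenvalues of the symmetric matrix $(T+T^{-1})/2$, in increasing
order, are
\begin{equation}
  \label{eq:eigen}
  \cos\theta_1, \ \cos\theta_1, \ \cos\theta_2, \ \cos\theta_2, \
  \cos\theta_3, \ \cos\theta_3, \ \cos\theta_4,
\end{equation}
so each $\theta_j$ is a continuous function of $g$.
The angles all vanish exactly when $g = \pm 1$.
Hence $A$ is the union of the three open sets
\begin{equation*}
  W_k = \{ g \in G \; | \; \theta_k > \theta_{k+1} \}
  \qquad (k = 1, 2, 3).
\end{equation*}

\begin{lem}
  \label{lem:deform}
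  The inclusion $W_k \to A$ is homotopic, within $A$, to a map
  $q_k : W_k \to M_k$.
\end{lem}
\begin{proof}
  For $g \in W_k$, let $E$ be the sum of the first $k$ rotation planes
  of $T = \rho(g)$.
  It is the sum of the eigenspaces for the first $2k$ eigenvalues in
  (\ref{eq:eigen}).
  These are strictly smaller than the remaining ones, so $E$ is well
  defined and depends continuously on $g$.

  The matrix $r_ET$ commutes with $r_E$.
  Its rotation angles are $\pi - \theta_j$ for $j \leq k$ and
  $\theta_j$ for $j > k$.
  All of them are less than $\pi$, because $\theta_k > 0$ and
  $\theta_{k+1} < \pi$.
  Thus $r_ET$ has a principal logarithm $\xi \in \mathfrak{so}(7)$,
  with eigenvalues in $i(-\pi, \pi)$, which is continuous in $g$ and
  commutes with $r_E$.
  Identify $\mathfrak{so}(7)$ with the Lie algebra of $G$ by $\rho$,
  and put
  \begin{equation*}
    h_t(g) = g \exp_G(-t\xi) \qquad (0 \leq t \leq 1).
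  \end{equation*}
  Then $h_0(g) = g$ and $\rho(h_t(g)) = r_E \exp((1-t)\xi)$.
  Since $-1$ is not an eigenvalue of $\exp((1-t)\xi)$, the matrix
  $\rho(h_t(g))$ fixes no non-zero vector of $E$, and so
  $h_t(g) \in A$.
  Finally $\rho(h_1(g)) = r_E$, so we may take $q_k = h_1$.
\end{proof}

\begin{prop}
  \label{prop:cover}
  $A$ is the union of five open subsets, each contractible in $A$.
\end{prop}
\begin{proof}
  Take the sets
  \begin{equation*}
    W_1, \quad q_2^{-1}(N_1), \quad q_2^{-1}(N_2), \quad q_2^{-1}(N_3),
    \quad W_3.
  \end{equation*}
  They are open and cover $A$.
  By Lemma \ref{lem:deform}, each can be deformed within $A$ into one
  of the manifolds $P = M_1, N_1, N_2, N_3, M_3$, and by Section 2
  every such $P$ is contractible in $G$.
  The pair $(G, A)$ is $20$-connected, since $\{\pm 1\}$ has
  codimension $21$, while $P$ is a CW-complex of dimension at most
  $12$.
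  Hence $[P, A] \to [P, G]$ is injective, and $P$ is contractible in
  $A$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}

The following lemma turns Proposition \ref{prop:cover} into a bound for
the strong category.
Its proof follows the idea of Takens \cite{takens}.
We write $CB = B \times [0,1]/B \times \{1\}$, and cones are attached
along $B \times \{0\}$.

\begin{lem}
  \label{lem:cone}
  Let $A$ be a connected manifold covered by $n$ open subsets
  contractible in $A$, and let $f : B \to A$ be a map from a connected
  CW-complex.
  Then $\Cat(A \cup_f CB) \leq n$.
\end{lem}
\begin{proof}
  Let $U_1, \dots, U_n$ be the open subsets, which we may take to be
  non-empty, and attach a cone on each:
  \begin{equation*}
    Y = A \cup CU_1 \cup \cdots \cup CU_n.
  \end{equation*}
  Let $V_i \subset Y$ be the union of $CU_i$ and the sets
  $(U_i \cap U_j) \times [0,1) \subset CU_j$ for $j \neq i$.
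  The $V_i$ are open and cover $Y$.
  Each deformation retracts onto $CU_i$, so it is contractible in
  itself.

  The inclusions $U_i \to A$ are null-homotopic and $A$ is connected,
  so $Y \simeq A \vee S$, where
  $S = \Sigma U_1 \vee \cdots \vee \Sigma U_n$.
  Put $B' = B \vee S$, and let $\varphi : B' \to Y$ be the composite of
  $f \vee 1_S$ with a homotopy equivalence $A \vee S \to Y$.
  Then
  \begin{equation*}
    Y \cup_\varphi CB' \simeq (A \cup_f CB) \vee CS \simeq A \cup_f CB.
  \end{equation*}
  The space on the left is covered by the open cone $CB' \setminus B'$
  and the $n$ open sets $V_i \cup (\varphi^{-1}(V_i) \times [0,1))$,
  which deformation retract onto the $V_i$.
  All these $n+1$ sets are contractible in themselves.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
  The manifold $A = G \setminus \{\pm 1\}$ deformation retracts onto
  the complement of two small open balls centred at $\pm 1$.
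  Putting the balls back, and using the connectedness of $A$ to make
  their attaching maps preserve base points, we get
  \begin{equation*}
    G \simeq A \cup_f C(S^{20} \vee S^{20}).
  \end{equation*}
  Proposition \ref{prop:cover} and Lemma \ref{lem:cone} now give
  $\Cat G \leq 5$.

  For the lower bound we recall from Borel \cite{borel} that
  \begin{equation*}
    H^*(Spin(7); \mathbb Z/2) \cong
    \mathbb Z/2[x_3]/(x_3^4) \otimes \Lambda(x_5, x_7),
    \qquad \deg x_i = i.
  \end{equation*}
  The non-zero class $x_3^3x_5x_7$ is a product of five classes of
  positive degree, so it is pulled back by the reduced diagonal
  $G \to \wedge^5 G$.
  That map is therefore essential, and $\wcat G \geq 5$.
  The theorem follows from (\ref{eq:ineq}).
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:spin8}]
  We argue as in \cite{imn}, from the homeomorphism
  $Spin(8) \cong G \times S^7$.
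  Multiplying $x_3^3x_5x_7$ by the generator of
  $H^7(S^7; \mathbb Z/2)$ shows that $\wcat(Spin(8)) \geq 6$.
  Takens \cite{takens} proved that
  $\Cat(X \times Y) \leq \Cat X + \Cat Y$ for connected,
  non-contractible finite complexes, and this gives
  $\Cat(Spin(8)) \leq 6$.
\end{proof}

\begin{rem}
  (1) Let $\cat_G(M)$ be one less than the least number of open sets
  contractible in $G$ which cover $M$.
  For $G = Spin(7)$ the inequality of \cite{hs} reads
  \begin{equation*}
    \cat G \leq 3 + \cat_G(M_2) + \cat_G(M_3).
  \end{equation*}
  Section 2 gives $\cat_G(M_3) = 0$ and $\cat_G(M_2) \leq 2$, after
  thickening in tubular neighbourhoods.
  By Theorem \ref{thm:main} it follows that $\cat_G(M_2) = 2$, and that
  their inequality is sharp for this group.

  (2) Our proof bypasses the cellular decomposition of \cite{imn} and
  does not recover it.
  That decomposition is a separate result, whose compatibility with the
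  multiplication is used in \cite{imn2} and \cite{ik}.
\end{rem}

\end{document}
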